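\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{A\!}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\fa}{\mathsf a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title{Closed-loop Nash equilibria on sparse graphs:\\ local limits and turnpike estimates under a Dobrushin condition}
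\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic differential games whose players sit at the vertices of a graph, pay costs that depend on their neighbours, and use feedbacks that may depend on all the states. On sparse graphs there is no mean field limit, and the large population behaviour of such closed-loop equilibria has been understood only for special linear-quadratic models or for short horizons. We treat nonlinear games on arbitrary locally finite graphs and arbitrary horizons. We assume that the drift is monotone at large distances and that the interaction satisfies a Dobrushin condition, with a threshold independent of the graph and of the horizon. The game then has a unique closed-loop equilibrium, even on an infinite graph, and the effect of distant players decays exponentially. Hence equilibria converge along every locally convergent sequence of graphs, including sparse Erd\H{o}s--R\'enyi graphs. Under a two-sided Dobrushin condition we also obtain estimates uniform in time and an exponential turnpike property. An example shows that locality fails for strong interactions. The proof combines controlled coupling by reflection with an energy estimate for the reactions of the opponents.
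\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about Nash equilibria of stochastic differential games played on large sparse graphs. Each vertex $i$ controls a state in $\R^d$,
\begin{equation}\label{eq:dyn}
\dd X^i_t=[b(X^i_t)+\alpha^i_t]\,\dd t+\dd B^i_t ,
\end{equation}
with a control taking values in a set $A$, and seeks to minimise
\[
\E\Big[\int_0^T \big(L(X^i_t,\alpha^i_t)+F^i(X_t)\big)\dd t+G^i(X_T)\Big].
\]
The costs $F^i,G^i$ involve only $i$ and its neighbours, but the players observe all the states and react to them. On a finite graph, such closed-loop equilibria are described by the Nash system
\begin{equation}\label{eq:nash}
\begin{cases}
\displaystyle\partial_tu^i+\cL u^i+H(x^i,D_iu^i)+\sum_{l\neq i}\fa^l\cdot D_lu^i+F^i=0,\qquad u^i(T,\cdot)=G^i,\\
\fa^l=w(x^l,D_lu^l).
\end{cases}
\end{equation}
Here $D_l$ is the gradient in $x^l$, $\cL=\sum_l(\frac12\Delta_l+b(x^l)\cdot D_l)$, and
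\[
H(x,p)=\min_{a\in A}\{L(x,a)+a\cdot p\},\qquad w(x,p)=\operatorname*{arg\,min}_{a\in A}\{L(x,a)+a\cdot p\}.
\]

On a large complete graph each opponent is negligible, and \eqref{eq:nash} converges to the master equation of mean field games \cite{CDLL}. On a sparse graph no averaging takes place. Moreover $\fa^i$ depends on every state, since the neighbours of $i$ react to their own neighbours, and so on. The counterpart of the mean field convergence problem is then the \emph{local limit problem}. If a sequence of graphs converges locally, do the closed-loop equilibria converge, and is the limit the equilibrium of a well-posed game on the limit graph? The obstacle is the lack of estimates on \eqref{eq:nash} that are independent of the number of players. The system has no comparison principle, and differentiating it brings in the derivatives of the opponents' feedbacks, which are of second order.

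\paragraph{Literature review.}
For uncontrolled diffusions, local limits were established in \cite{ORS,LRW}. For closed-loop games the reference result is due to Lacker and Soret \cite{LS}. They solve one linear-quadratic model on vertex-transitive graphs and compute its sparse limit, leaving nonlinear models and general graphs open. Other linear-quadratic models are analysed in \cite{FFI,CR1}, and Redaelli \cite{Red1} solves a class of nonlinear Nash systems with infinitely many players on a short time interval. On arbitrary horizons, dimension-free estimates for nonlinear Nash systems were obtained under monotonicity assumptions in \cite{CR2,CJR}. They require dense interactions: on regular graphs with $N$ vertices, the closed-loop convergence result of \cite{CJR} needs degrees much larger than $\sqrt N$.

The works closest to ours in their conclusions are those of Neuman and Tuschmann \cite{NT}, who prove decay of correlations and local convergence under a contraction condition, and of Cirant and Redaelli \cite{CR3}, who quantify the effect of distant players. To our knowledge, neither covers feedbacks that depend on the opponents' states, which are the source of the sum in \eqref{eq:nash}. Recent long time results for games with many players concern open-loop equilibria \cite{CZ} or linear-quadratic Nash systems with mean field scaling \cite{Red2}.

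\paragraph{Informal statement of the main results.}
We solve the local limit problem for weak interactions, and show that some restriction on the interaction is necessary. Precise statements are in Section~\ref{sec:main}.

\begin{theorem}[Informal statement]
Let $b$ be monotone at large distances, $L$ uniformly convex in the control, and $F^i,G^i$ bounded and Lipschitz. Suppose that the total influence of the neighbours on the costs of each player is below a threshold, which depends neither on the graph nor on $T$.
\begin{enumerate}[(i)]
\item On every locally finite graph there is exactly one closed-loop equilibrium.
\item Modifying the game at distance $R$ from a player changes its feedback and its trajectory by $O(2^{-R})$. Equilibria converge along locally convergent sequences of graphs.
\item If the total influence exerted by each player is also small, then feedbacks and time marginals are local uniformly in $T$, and lie within $O(e^{-\omega t}+e^{-\omega(T-t)})$ of a stationary regime.
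\end{enumerate}
Without the threshold, (ii) fails already on trees of degree four.
\end{theorem}

Our starting point is the method of Cecchin, Conforti, Durmus and Eichinger \cite{CCDE} for the mean field game system, which builds on \cite{Con,Eb}. They obtain gradient bounds independent of the horizon from controlled coupling by reflection. They then observe that the resulting bounded controls preserve contractivity, and absorb small interactions in weighted norms. In their setting the population does not react to a single agent. Here it does, and two further ingredients are needed.

To estimate $D_ku^i$ we run two copies of the system that differ only in the state of player $k$, and we reflect only the noise of $k$. The first ingredient is to give every other player the \emph{same} control in both copies, namely an average of best responses chosen so that its own Hamiltonian cancels. The discrepancy then never leaves the coordinate $k$. The price is a source term involving the reactions $\zeta^l=D_lu^l(X)-D_lu^l(\hat X)$. The second ingredient is that $\zeta^l$ is a martingale integrand of $Y^l=u^l(X)-u^l(\hat X)$, in a direction where the coupling distance $\phi$ has no noise. It\^o's formula for $(Y^l)^2/\phi$ therefore bounds the reactions without any Hessian estimate. The estimate closes through the matrix equation $\Gamma=cM+c\Gamma^2$, where $M$ is the matrix of direct influences.

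Some other ideas are borrowed. Synchronous noise is used to control martingale integrands in the Hessian bounds of \cite{CCDE}. Influence matrices go back to Dobrushin \cite{Dob}, and Catalan numbers appear in the linear-quadratic chain of \cite{FFI}. Our uniqueness proof adapts the comparison argument of \cite{CDLL}, and our treatment of the equilibrium SDE is in the spirit of Zvonkin \cite{Zv}.

\paragraph{Organization.}
Section~\ref{sec:main} contains the assumptions and results. Section~\ref{sec:coupling} introduces the coupling and the energy estimate. Section~\ref{sec:finite} applies them to finite Nash systems, and Section~\ref{sec:graphs} passes to general graphs. The counterexample is in the appendix.

\paragraph{Notation and conventions.}
The set of players $I$ is the vertex set, finite or countable, of a locally finite graph. We write $B_R(S)$ for the set of vertices within distance $R$ of $S\subset I$, and give $(\R^d)^I$ the product topology. For a function $\varphi$ on this space, $\Lip_k\varphi$ and $[\varphi]_k$ are its Lipschitz constants in $x^k$, uniformly in the other variables, for the distances $|x-y|$ and $|x-y|\wedge1$ respectively. We set $[\varphi]=\sum_k[\varphi]_k$. For a nonnegative matrix, $\|M\|_\row=\sup_i\sum_kM_{ik}$ and $\|M\|_\col=\sup_k\sum_iM_{ik}$. Inequalities between vectors are entrywise. Constants $C$ depend only on $d,b,L$ and the numbers $K,\kappa,\rho$ below. Constants $C_T$ may also depend on $T$. Neither depends on the graph.

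\section{Main results}\label{sec:main}

We fix $K\ge1$ and $\kappa,\rho>0$. The first assumption makes the uncontrolled dynamics ergodic, while allowing for instance several potential wells.

\begin{assumption}[Ergodicity]\label{A1}
The drift $b$ is $K$-Lipschitz and $\langle b(x)-b(y),x-y\rangle\le K|x-y|-\kappa|x-y|^2$.
\end{assumption}

\begin{assumption}[Coercivity]\label{A2}
The set $A\subset\R^d$ is closed, convex and contains $0$. For each $x$, the function $L(x,\cdot)$ is $C^1$ and $\rho$-strongly convex on $\R^d$, with $|\partial_aL(x,0)|\le K$. Moreover
\[
|L(x,a)-L(y,a)|+|\partial_aL(x,a)-\partial_aL(y,a)|\le K(|x-y|\wedge1).
\]
\end{assumption}

By the first order optimality condition, A\ref{A2} gives
\begin{equation}\label{eq:w}
\partial_pH=w,\qquad \rho|w(x,p)|\le K+|p|,\qquad \rho|w(x,p)-w(y,q)|\le K|x-y|+|p-q| .
\end{equation}
By convexity, $L(x,\cdot)$ is also Lipschitz on bounded sets, uniformly in $x$.

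\begin{assumption}[Local costs]\label{A3}
The costs $F^i,G^i$ depend only on the states of $i$ and its neighbours. They satisfy $[F^i]_i\vee[G^i]_i\le K$ and $[F^i]_k\vee[G^i]_k\le M_{ik}$ for $k\ne i$, where $M_{ik}=0$ unless $i$ and $k$ are neighbours.
\end{assumption}

The dependence of the costs on the player's own state need not be small or convex. Adding constants, we assume $L(0,0)=F^i(0)=G^i(0)=0$. Thus $|F^i|,|G^i|\le K+1$ when $\|M\|_\row\le1$.

We define equilibria in the weak formulation, which makes sense for infinite $I$.

\begin{definition}\label{def:eq}
A \emph{controlled system} is a solution $(X,\alpha)$ of \eqref{eq:dyn} on a filtered probability space satisfying the usual conditions and carrying independent Brownian motions $(B^i)_{i\in I}$. The controls are progressive, $A$-valued, and bounded by a common constant, which is arbitrary. For $i\in I$ and a bounded progressive $A$-valued process $\beta$, let $\PP^{i,\beta}$ be the measure whose density is the stochastic exponential of $\int(\beta-\alpha^i)\cdot\dd B^i$, and let
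\[
J^i(\beta)=\E^{i,\beta}\Big[\int_0^T \big(L(X^i_t,\beta_t)+F^i(X_t)\big)\dd t+G^i(X_T)\Big].
\]
The system is a \emph{closed-loop equilibrium} if $J^i(\alpha^i)\le J^i(\beta)$ for all $i$ and $\beta$.
\end{definition}

If the opponents' controls are functionals of the path of $X$, they are the same functionals under $\PP^{i,\beta}$, so the opponents react to the deviation. For finite $I$ and the filtration of $X$, this is the usual Nash equilibrium in path-dependent feedbacks. A larger filtration allows public signals.

For a finite set $\Lambda\subset I$, the \emph{truncated game} is obtained by setting $F^i=G^i=0$ for $i\notin\Lambda$. It consists of a finite game, played by $B_1(\Lambda)$, and of independent one-player problems. Its objects carry a superscript $\Lambda$.

\begin{theorem}\label{thm:main}
There is $\eps_0=\eps_0(K,\kappa,\rho)>0$ such that the following holds for every $T$, under A\ref{A1}--A\ref{A3} and the condition $\|M\|_\row\le\eps_0$.
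\begin{enumerate}[(a)]
\item There are continuous feedbacks $\fa^i:[0,T)\times(\R^d)^I\to A$, bounded by $C$, such that a controlled system is a closed-loop equilibrium if and only if $\alpha^i_t=\fa^i(t,X_t)$ almost everywhere, for all $i$.
\item With these feedbacks, \eqref{eq:dyn} has a pathwise unique strong solution $X$ for every initial condition.
\item Let $S,\Lambda$ be finite sets with $B_R(S)\subset\Lambda$, and let $X^\Lambda$ have the same noise and initial condition as $X$. Then for $i\in S$,
\[
\|\fa^i-\fa^{\Lambda,i}\|_\infty\le C_T2^{-R},\qquad \E\Big[\sup_{t\le T}|X^i_t-X^{\Lambda,i}_t|^2\Big]^{1/2}\le C_T4^{-R}.
\]
\end{enumerate}
\end{theorem}

The basic example is interaction through the empirical measure of the neighbours:
\begin{equation}\label{eq:ex}
F^i(x)=F(x^i,\mu^i_x),\qquad G^i(x)=G(x^i,\mu^i_x),\qquad \mu^i_x=\frac1{\deg i}\sum_{k\sim i}\delta_{x^k},
\end{equation}
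with $\mu^i_x=\delta_0$ at isolated vertices. Suppose that $F,G$ are $K$-Lipschitz in the first variable for the distance $|x-y|\wedge1$, and $\eps$-Lipschitz in the second for the associated Wasserstein distance. Then we may take $M_{ik}=\eps/\deg i$ for $k\sim i$, so $\|M\|_\row\le\eps$ on \emph{every} graph.

Recall that finite random graphs with vertex sets $I_n$, $|I_n|\to\infty$, converge locally in probability to a random locally finite graph with root $o$ if the following holds. For every $R$ and every finite rooted graph, the fraction of $i\in I_n$ with $B_R(i)$ isomorphic to that graph converges in probability to the probability that $B_R(o)$ is isomorphic to it.

\begin{cor}\label{cor:lwc}
Assume A\ref{A1}, A\ref{A2} and \eqref{eq:ex} with $\eps\le\eps_0$. Let the initial states be i.i.d.\ with a fixed law and independent of the graph. If the graphs converge locally in probability, their equilibria $X^n$ satisfy
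\[
\frac1{|I_n|}\sum_{i\in I_n}\delta_{X^{n,i}}\longrightarrow\mathrm{Law}(X^o)\qquad\text{in probability, in }\mathcal P(C([0,T];\R^d)),
\]
where $X$ is the equilibrium on the limit graph. This applies to Erd\H{o}s--R\'enyi graphs of fixed mean degree, whose limit is a Poisson Galton--Watson tree.
\end{cor}

If the columns of $M$ are small too, the constants no longer depend on the horizon.

\begin{theorem}\label{thm:tp}
There are $\eps_1\in(0,\eps_0]$ and $\omega>0$, depending only on $K,\kappa,\rho$, such that the following holds under A\ref{A1}--A\ref{A3} and the condition $\|M\|_\row\vee\|M\|_\col\le\eps_1$. Let $\varphi$ depend on a finite set $S$ of coordinates.
\begin{enumerate}[(a)]
\item If $B_R(S)\subset\Lambda$ and $i\in S$, then
\[
\|\fa^i-\fa^{\Lambda,i}\|_\infty\le C4^{-R},\qquad \sup_{t\le T}|\E\varphi(X_t)-\E\varphi(X^\Lambda_t)|\le C[\varphi]4^{-R}.
\]
\item There are bounded continuous feedbacks $\fa^i_\infty$ and a probability measure $\mu_\infty$ on $(\R^d)^I$ such that, for all $t<T$ and with $m_0=\sup_i\E|X^i_0|$,
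\begin{align*}
\|\fa^i(t,\cdot)-\fa^i_\infty\|_\infty&\le Ce^{-\omega(T-t)},\\
|\E\varphi(X_t)-\mu_\infty(\varphi)|&\le C[\varphi]\big((1+m_0)e^{-\omega t}+e^{-\omega(T-t)}\big).
\end{align*}
\item If all players use $\fa_\infty$, no deviation lowers a player's expected running cost on $[0,T]$ by more than $C$, whatever $T$. In particular, $\fa_\infty$ is an equilibrium for the long run average cost.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} and Corollary~\ref{cor:lwc} are proved in Section~\ref{sec:wp}, and Theorem~\ref{thm:tp} in Section~\ref{sec:long}.

\begin{remark}
Smallness cannot be dropped from Theorem~\ref{thm:main}, by Proposition~\ref{prop:counter}. Our threshold is explicit but not optimised. For the costs \eqref{eq:ex}, Theorem~\ref{thm:tp} applies on all regular graphs if $\eps\le\eps_1$, and on all graphs of maximal degree $D$ if $\eps\le\eps_1/D$. We do not know whether its column condition is necessary. Our results do not contain those of \cite{LS}, whose costs are quadratic and need not be small.
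\end{remark}

\section{Estimates on coupled diffusions}\label{sec:coupling}

In this section and the next, $I$ is finite.

\subsection{Controlled coupling by reflection in one coordinate}

We use a variant of the concave distances of \cite{Eb,CCDE}, with a dissipation that does not vanish at the origin.

\begin{lemma}\label{lem:f}
For $U\ge0$ there are $\omega>0$, $C_f\ge1$ and $f\in C^2([0,\infty))$, depending only on $K,\kappa,U$, such that $f(0)=0$, $1\le f'\le C_f$ and
\[
2f''(r)+(K+2U-\kappa r)f'(r)\le-2\omega(1+f(r)).
\]
\end{lemma}

\begin{proof}
Let $q=K+2U$, $N=2q^{-1}e^{4q^2/\kappa}$ and $f(r)=r+N(1-e^{-qr})$. The left side is at most $-Nq^2e^{-qr}+q-\kappa r$. Considering the cases $r\le4q/\kappa$ and $r>4q/\kappa$, we see that this is at most $-q-\kappa r/2$. Take $2\omega=\min\{q/(1+N),\kappa/2\}$ and $C_f=1+Nq$.
\end{proof}

Fix $k\in I$, times $t<T_1$, and two points $x\ne\hat x$ that differ only in the coordinate $k$. A \emph{$k$-coupling} is a pair $(X,\hat X)$, started from $(x,\hat x)$ at time $t$, such that
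\begin{equation}\label{eq:coupling}
\begin{aligned}
\dd X^l_s&=[b(X^l_s)+\gamma^l_s]\dd s+\dd B^l_s\quad(l\in I),\qquad \hat X^l_s=X^l_s\quad(l\ne k),\\
\dd\hat X^k_s&=[b(\hat X^k_s)+\hat\gamma^k_s]\dd s+(\mathrm{Id}-2e_se_s^\top)\dd B^k_s .
\end{aligned}
\end{equation}
Here $r_s=|X^k_s-\hat X^k_s|$ and $e_s=(X^k_s-\hat X^k_s)/r_s$. The pair is stopped at $\tau=T_1\wedge\inf\{s:r_s=0\}$. Our controls will be bounded functions of $(s,X_s,\hat X_s)$, locally Lipschitz in space for $s<T_1$, so \eqref{eq:coupling} is well posed up to $\tau$.

Suppose that $|\gamma^k-\hat\gamma^k|\le2U$, and put $\phi_s=f(r_s)$ and $\cE_s=e^{\omega(s-t)}$. The process $r$ has martingale part $2e\cdot\dd B^k$, and by A\ref{A1} its drift is at most $K+2U-\kappa r$. Lemma~\ref{lem:f} gives
\begin{equation}\label{eq:phi}
\dd\phi_s\le-2\omega(1+\phi_s)\dd s+2f'(r_s)\,e_s\cdot\dd B^k_s ,
\end{equation}
where the inequality concerns the drift. Hence
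\begin{equation}\label{eq:contr}
\E[\cE_\tau\phi_\tau]+\omega\,\E\int_t^\tau\cE_s(1+\phi_s)\dd s\le\phi_t .
\end{equation}

\subsection{An energy estimate}

For a process $\xi$ we define
\[
\|\xi\|_*^2=\frac1{\phi_t}\,\E\int_t^\tau\cE_s\frac{|\xi_s|^2}{1+\phi_s}\dd s .
\]
By \eqref{eq:contr}, $\|1\|_*\le\|1+\phi\|_*\le\omega^{-1/2}$.

\begin{prop}\label{prop:energy}
Let $\dd Y_s=h_s\dd s+\sum_lZ^l_s\cdot\dd B^l_s$ on $[t,\tau]$, with $Y_t$ deterministic and $h,Z$ bounded. Let $m\ge0$.
\begin{enumerate}[(i)]
\item If $|Y_\tau|\le m\cE_\tau\phi_\tau$ and $|h|\le\cE\xi$, then $|Y_t|/\phi_t\le m+\omega^{-1/2}\|\xi\|_*$.
\item If $|Y_\tau|\le m\phi_\tau$ and $Y/\phi$ is bounded on $[t,\tau)$, then for every $l\ne k$
\[
\max\{|Y_t|/\phi_t,\ \|Z^l\|_*\}\le m+\omega^{-1/2}\|h\|_* .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $|Y_t|\le\E|Y_\tau|+\E\int_t^\tau\cE_s\xi_s\,\dd s$. The first term is at most $m\phi_t$ by \eqref{eq:contr}. The second is at most $\phi_t\|\xi\|_*\|1+\phi\|_*$ by the Cauchy--Schwarz inequality.

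(ii) By It\^o's formula and \eqref{eq:phi}, the drift of $Q=Y^2/\phi$ is at least
\[
\frac{2Yh}{\phi}+2\omega(1+\phi)\frac{Y^2}{\phi^2}+\frac1\phi\sum_{l\ne k}|Z^l|^2+\frac1\phi\Big|Z^k-\frac{2Yf'(r)}{\phi}e\Big|^2
\ \ge\ \frac1\phi\sum_{l\ne k}|Z^l|^2-\frac{h^2}{2\omega(1+\phi)} .
\]
Since $Q\ge0$, the drift of $\cE Q$ is at least $\cE$ times the right side. Stop when $r$ leaves $(1/n,n)$, take expectations and let $n\to\infty$. Dominated convergence applies because $Q$ is bounded by a multiple of $\phi$. We obtain
\[
\frac{Y_t^2}{\phi_t}+\sum_{l\ne k}\E\int_t^\tau\cE_s\frac{|Z^l_s|^2}{\phi_s}\dd s\le m^2\,\E[\cE_\tau\phi_\tau]+\frac{\phi_t}{2\omega}\|h\|_*^2 .
\]
Divide by $\phi_t$ and use \eqref{eq:contr}.
\end{proof}

\section{Estimates for finite-dimensional Nash systems}\label{sec:finite}

We first fix the constants. Let $(f_0,\omega_0,C_{f_0})$ be given by Lemma~\ref{lem:f} for $U=0$, and set
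\[
\bar p=C_{f_0}\Big(K+\frac{2K+1}{\omega_0}\Big),\qquad \bar a=\frac{K+2\bar p}{\rho}.
\]
From now on $(f,\omega,C_f)$ correspond to $U=\bar a$, and
\[
c=\max\Big\{C_f\Big(1+\frac1\omega\Big),\frac2{\rho\sqrt\omega}\Big\},\qquad \eps_0=\frac1{16\,c\max\{c,\bar a\}} .
\]
Assume $\|M\|_\row\le\eps\le\eps_0$. With $\mathrm{Cat}_n$ the Catalan numbers, define
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_{n\ge1}\mathrm{Cat}_{n-1}\,c^{2n-1}M^n,\qquad \Xi=\sum_{n\ge0}c^n\Gamma^{n+1}.
\end{equation}
Since $\sum_n\mathrm{Cat}_n4^{-n}=2$, a positive vector $\pi$ with $M\pi\le\mu\pi$ and $4c^2\mu\le1$ satisfies $\Gamma\pi\le2c\mu\pi$. The Catalan recursion gives $\Gamma=cM+c\Gamma^2$.

We call $\pi:I\to(0,1]$ a \emph{weight} if $\inf\pi>0$ and $\pi_l\le4\pi_i$ whenever $l$ and $i$ are neighbours. A weight satisfies $M\pi\le4\eps\pi$, and therefore
\begin{equation}\label{eq:weights}
\Gamma\pi\le8c\eps\,\pi\le\frac{\pi}{2c},\qquad \Xi\pi\le16c\eps\,\pi .
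\end{equation}
In the same way, $\|\Xi\|_\col\le16c\eps$ if $\|M\|_\col\le\eps$. These definitions and bounds are also valid for infinite $I$.

\subsection{Lipschitz estimates}

\begin{prop}\label{prop:lip}
Assume A\ref{A1}--A\ref{A3} and $\|M\|_\row\le\eps_0$. For every $T$, the system \eqref{eq:nash} has a bounded continuous solution, classical for $t<T$, such that
\begin{equation}\label{eq:lip}
|D_iu^i|\le\bar p,\qquad |D_ku^i|\le\Gamma_{ik}\quad(k\ne i).
\end{equation}
\end{prop}

We prepare the proof with three observations. First, if $u$ solves \eqref{eq:nash} with bounded gradient and $X$ solves \eqref{eq:dyn} with bounded controls $\gamma$, then, writing $p^i=D_iu^i(s,X_s)$,
\begin{equation}\label{eq:ito}
\dd u^i(s,X_s)=\Big[\gamma^i\cdot p^i-H(X^i,p^i)-F^i+\sum_{l\ne i}(\gamma^l-\fa^l)\cdot D_lu^i\Big]\dd s+\sum_lD_lu^i\cdot\dd B^l .
\end{equation}

Second, the semigroup $P_s$ of $\cL$ is a product of one-particle semigroups. Hence, with $C$ independent of $I$,
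\begin{equation}\label{eq:P}
\|D_kP_s\varphi\|_\infty\le e^{Ks}\Lip_k\varphi,\qquad \|D_kP_s\varphi\|_\infty\le C(s\wedge1)^{-1/2}\|\varphi\|_\infty .
\end{equation}
The first bound follows from synchronous coupling. The second is the classical gradient estimate for a diffusion with Lipschitz drift and additive noise; see for instance \cite{PW}.

Third, along a $k$-coupling write $\hat p^l=D_lu^l(s,\hat X_s)$ and $\zeta^l=p^l-\hat p^l$. We call the coupling \emph{balanced} if $|\gamma^k|,|\hat\gamma^k|\le\bar a$ and
\[
\gamma^l=\int_0^1w(X^l,\hat p^l+\theta\zeta^l)\dd\theta\qquad(l\ne k).
\]
For $l\ne k$ we have $X^l=\hat X^l$, so \eqref{eq:w} gives
\begin{equation}\label{eq:bal}
\gamma^l\cdot\zeta^l=H(X^l,p^l)-H(X^l,\hat p^l),\qquad |\gamma^l-\fa^l(s,X_s)|+|\gamma^l-\fa^l(s,\hat X_s)|\le|\zeta^l|/\rho .
\end{equation}
The \emph{equilibrium $k$-coupling} is the balanced one with $\gamma^k=\fa^k(s,X_s)$ and $\hat\gamma^k=\fa^k(s,\hat X_s)$.

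\begin{proof}[Proof of Proposition~\ref{prop:lip}]
\underline{Step 1: reduction to an a priori estimate.}
In the nonlinear terms of \eqref{eq:nash}, replace each $D_lu^j$ by its projection on the ball of radius $2\bar p$. These terms become bounded Lipschitz functions of $(x,Du)$. By \eqref{eq:P}, Picard iteration on Duhamel's formula gives a bounded continuous solution $u$ on $[0,T]$ with bounded gradient. It is classical for $t<T$ by interior parabolic regularity. Duhamel's formula also gives, for a constant $C_I$ that may depend on $I$,
\begin{equation}\label{eq:cont}
\Lip_ku^i(t-\delta,\cdot)\le e^{K\delta}\Lip_ku^i(t,\cdot)+C_I\sqrt\delta\qquad(\delta\le1).
\end{equation}

For this proof only, add $\eta\in(0,\eps_0/|I|]$ to every entry of $M$; we let $\eta\to0$ at the end. Then $\Gamma$ has positive entries and $\|\Gamma\|_\row\le4c\eps_0$. In particular $c\|\Gamma\|_\row<1$ and $4\bar a\|\Gamma\|_\row\le1$.

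The bounds \eqref{eq:lip}, read as Lipschitz bounds, hold at time $T$ and on a closed set of times. By \eqref{eq:cont}, if they hold on $[t_0,T]$, then they hold with an additional factor $2$ on a slightly longer interval. It therefore suffices to assume
\[
|D_iu^i|\le2\bar p,\qquad|D_ku^i|\le2\Gamma_{ik}\quad(k\ne i)\qquad\text{on }[t,T),
\]
and to prove \eqref{eq:lip} at time $t$. Under this assumption the projections are inactive and $|\fa^l|\le\bar a$. Fix $k$ and $x,\hat x$ as in \eqref{eq:coupling}, with $T_1=T$.

\medskip\noindent\underline{Step 2: dependence on the player's own state.}
Use the $k$-coupling with $\gamma^l=\fa^l(s,X_s)$ for all $l$, and $\hat\gamma^k=\gamma^k$. Then \eqref{eq:contr} holds with $f_0$ and $\omega_0$. By \eqref{eq:ito}, the drift of $u^k(s,X_s)$ equals $-L(X^k,\gamma^k)-F^k(X)$. By the definition of $H$, the drift of $u^k(s,\hat X_s)$ is at least
\[
-L(\hat X^k,\gamma^k)-F^k(\hat X)-4\bar a\|\Gamma\|_\row .
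\]
Therefore
\[
u^k(t,\hat x)-u^k(t,x)\le K\,\E[r_\tau]+(2K+1)\E[\tau-t]\le\Big(K+\frac{2K+1}{\omega_0}\Big)f_0(r_t)\le\bar p\,|x^k-\hat x^k| .
\]
Exchanging $x$ and $\hat x$ gives the first bound in \eqref{eq:lip}.

\medskip\noindent\underline{Step 3: dependence on the other states.}
Now use the equilibrium $k$-coupling. For $i\ne k$ let $Y^i_s=u^i(s,X_s)-u^i(s,\hat X_s)$. Its integrand against $B^i$ is $\zeta^i$. Moreover $|Y^i|\le2\Gamma_{ik}\phi$ and $|Y^i_\tau|\le M_{ik}\phi_\tau$.

We compute the drift $h^i$ of $Y^i$ from \eqref{eq:ito}. The Hamiltonian terms cancel by the identity in \eqref{eq:bal}, and the terms $l=k$ vanish by the choice of $\gamma^k,\hat\gamma^k$. The inequality in \eqref{eq:bal} then gives
\begin{equation}\label{eq:h}
|h^i|\le M_{ik}+\frac2\rho\sum_{l\ne i,k}\Gamma_{il}|\zeta^l| .
\end{equation}
Let $v_i=C_f\max\{|Y^i_t|/\phi_t,\|\zeta^i\|_*\}$ for $i\ne k$, and $v_k=0$. Proposition~\ref{prop:energy}(ii) and the definition of $c$ yield
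\[
v\le cM_{\cdot k}+c\Gamma v .
\]
The column $\Gamma_{\cdot k}$ satisfies this relation with equality, and $c\|\Gamma\|_\row<1$. Thus $v\le\Gamma_{\cdot k}$. As $\phi_t\le C_f|x^k-\hat x^k|$, we get $|Y^i_t|\le\Gamma_{ik}|x^k-\hat x^k|$, which is the second bound.
\end{proof}

The same computation bounds the reactions along any balanced coupling.

\begin{lemma}\label{lem:react}
Let $u$ be as in Proposition~\ref{prop:lip}. Along every balanced $k$-coupling with $T_1\le T$, we have $\|\zeta^l\|_*\le C\,\Xi_{lk}$ for $l\ne k$.
\end{lemma}

\begin{proof}
Repeat Step 3. Now $|Y^i_\tau|\le\Gamma_{ik}\phi_\tau$, and the terms $l=k$ add at most $4\bar a\Gamma_{ik}$ to \eqref{eq:h}. Since $M\le\Gamma$, we find $v\le C\Gamma_{\cdot k}+c\Gamma v$. Iterating gives $v\le C\Xi_{\cdot k}$.
\end{proof}

\subsection{Stability estimates}

In this subsection $\|M\|_\row\vee\|M\|_\col\le\eps\le\eps_1$, and $u$ is the solution from Proposition~\ref{prop:lip}. The constants here and in Lemma~\ref{lem:react} depend only on $K,\kappa,\rho$. We take $\eps_1\le\eps_0$ small enough for the last line of each of the next two proofs.

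\begin{prop}\label{prop:stab}
Let $\tilde u$ solve \eqref{eq:nash} on $[0,T]$, with running costs $\tilde F^i$ and any terminal condition, and suppose that it satisfies \eqref{eq:lip}. Let $\psi_i(t)=\pi_ie^{-\vartheta(T-t)}$, where $\pi$ is a weight and $\vartheta\in\{0,\omega\}$. Set $W^i=u^i-\tilde u^i$, and assume that for all $i,k$
\[
\|F^i-\tilde F^i\|_\infty\le g\,\psi_i(0),\qquad \Lip_kW^i(T,\cdot)\le g\,\psi_i(T).
\]
Then $\|D_kW^i(t,\cdot)\|_\infty\le Cg\,\psi_i(t)$ for all $i,k$ and $t<T$.
\end{prop}

\begin{proof}
Let $\Theta$ be the supremum of $\|D_kW^i(t,\cdot)\|_\infty/\psi_i(t)$ over $i,k,t$. Let $\Theta_0\le\Theta$ be the same supremum restricted to $k=i$. Both are finite. Subtracting the two systems gives
\[
\partial_tW^i+\cL W^i+\mathsf b^i\cdot D_iW^i+\sum_{l\ne i}\fa^l\cdot D_lW^i+R^i=0,
\]
where
\[
\mathsf b^i=\int_0^1w(x^i,D_i\tilde u^i+\theta D_iW^i)\dd\theta,\qquad R^i=F^i-\tilde F^i+\sum_{l\ne i}(\fa^l-\tilde\fa^l)\cdot D_l\tilde u^i .
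\]
By \eqref{eq:w} and \eqref{eq:weights}, $|\mathsf b^i|\le\bar a$ and $|R^i|\le(g+C\eps\Theta)\psi_i$. Along a process with controls $\gamma$, the drift of $W^i$ is
\[
-R^i+(\gamma^i-\mathsf b^i)\cdot D_iW^i+\sum_{l\ne i}(\gamma^l-\fa^l)\cdot D_lW^i .
\]

If $k\ne i$, use the equilibrium $k$-coupling of $u$. If $k=i$, use the balanced coupling with $\gamma^i=\mathsf b^i(s,X_s)$ and $\hat\gamma^i=\mathsf b^i(s,\hat X_s)$. Let $Y_s=W^i(s,X_s)-W^i(s,\hat X_s)$, with drift $h$. Since $\psi_i(s)\le\cE_s\psi_i(t)$, we have $|Y_\tau|\le g\psi_i(t)\cE_\tau\phi_\tau$. By \eqref{eq:bal},
\[
|h_s|\le\cE_s\psi_i(t)\Big(2g+C\eps\Theta+4\bar a\,\Theta_0\mathbf 1_{k\ne i}+\frac\Theta\rho\sum_{l\ne k}|\zeta^l_s|\Big).
\]
Lemma~\ref{lem:react} gives $\sum_{l\ne k}\|\zeta^l\|_*\le C\|\Xi\|_\col\le C\eps$. This is the only use of the column condition. Proposition~\ref{prop:energy}(i) now yields
\[
\Theta_0\le C(g+\eps\Theta),\qquad\Theta\le C(g+\Theta_0+\eps\Theta).
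\]
For small $\eps_1$, this implies $\Theta\le Cg$.
\end{proof}

Next we show that the equilibrium dynamics forgets perturbations exponentially fast.

\begin{prop}\label{prop:flow}
Let $X$ solve \eqref{eq:dyn} with the feedbacks $\fa$, let $(\tilde X,\tilde\alpha)$ be any controlled system, and let $\pi$ be a weight. Fix $t\le T$. Suppose that, for some coupling of the initial conditions,
\[
\E|X^k_0-\tilde X^k_0|\le m\pi_k,\qquad|\tilde\alpha^k_s-\fa^k(s,\tilde X_s)|\le g\pi_k\qquad(k\in I,\ s<t).
\]
Then $|\E\varphi(X_t)-\E\varphi(\tilde X_t)|\le C(me^{-\omega t}+g)\sum_k[\varphi]_k\pi_k$.
\end{prop}

\begin{proof}
Let $V$ solve $\partial_sV+\cL V+\sum_l\fa^l\cdot D_lV=0$ with $V(t,\cdot)=\varphi$. As in Step 1 above, $V$ is classical for $s<t$ and has bounded gradient. Put $\ell_k=\sup_{s<t}e^{\omega(t-s)}\|D_kV(s,\cdot)\|_\infty$. It\^o's formula along $X$ and $\tilde X$ gives
\[
|\E\varphi(X_t)-\E\varphi(\tilde X_t)|\le(me^{-\omega t}+g/\omega)\sum_k\ell_k\pi_k .
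\]
To bound $\ell_k$, run the equilibrium $k$-coupling from a time $s$ to $T_1=t$, and let $Y=e^{\omega(t-s)}(V(\cdot,X)-V(\cdot,\hat X))$. Then $|Y_\tau|\le[\varphi]_k\cE_\tau\phi_\tau$. By \eqref{eq:bal}, the drift of $Y$ is at most $\cE\rho^{-1}\sum_{l\ne k}\ell_l|\zeta^l|$ in absolute value. Proposition~\ref{prop:energy}(i) and Lemma~\ref{lem:react} give
\[
\ell_k\le C[\varphi]_k+C\sum_l\ell_l\,\Xi_{lk}.
\]
Multiply by $\pi_k$ and sum over $k$. By \eqref{eq:weights}, the last term contributes at most $C\eps\sum_l\ell_l\pi_l$, which is absorbed on the left for small $\eps_1$.
\end{proof}

\section{Games on general graphs}\label{sec:graphs}

Now $I$ may be infinite. We assume A\ref{A1}--A\ref{A3} and $\|M\|_\row\le\eps_0$. A family $(u^i)$ of bounded continuous functions is a \emph{regular solution} of the game if
\begin{itemize}
\item $u^i(T,\cdot)=G^i$;
\item the gradients $D_ku^i$ are continuous for $t<T$ and satisfy \eqref{eq:lip};
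\item the expansion \eqref{eq:ito} holds along every controlled system, with $\fa^l=w(x^l,D_lu^l)$.
\end{itemize}
Every truncated game has a regular solution $u^\Lambda$, by Proposition~\ref{prop:lip} and because $\Gamma$ is increasing in $M$.

For a regular solution, any system with $\alpha=\fa(\cdot,X)$ is an equilibrium. Indeed, \eqref{eq:ito} under $\PP^{i,\beta}$ gives
\begin{equation}\label{eq:verif}
J^i(\beta)=\E u^i(0,X_0)+\E^{i,\beta}\int_0^T\big[L(X^i,\beta)+\beta\cdot p^i-H(X^i,p^i)\big]\dd s ,
\end{equation}
and the integrand is nonnegative and vanishes for $\beta=\alpha^i$. The same is true from any initial time.

\subsection{Well-posedness and locality}\label{sec:wp}

\begin{lemma}[Comparison]\label{lem:comp}
Let $u$ be a regular solution and $\pi$ a weight. Let $(X,\alpha)$ be an equilibrium on $[t,T]$ of a game whose costs satisfy $\|F^i-\tilde F^i\|_\infty\vee\|G^i-\tilde G^i\|_\infty\le g\pi_i$. Let $V^i_s$ be the conditional expected cost of player $i$ on $[s,T]$ in this equilibrium. Then
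\[
\E|V^i_t-u^i(t,X_t)|^2+\E\int_t^T|\alpha^i_s-\fa^i(s,X_s)|^2\dd s\le C_T\,g^2\pi_i^2 .
\]
Here and in the proof, constants may also depend on the bound on $\alpha$.
\end{lemma}

\begin{proof}
The Kunita--Watanabe decomposition gives
\[
\dd V^i=-[L(X^i,\alpha^i)+\tilde F^i(X)]\dd s+Z^i\cdot\dd B^i+\dd N^i,
\]
where $N^i$ is a square integrable martingale orthogonal to $B^i$. By Girsanov's theorem,
\[
J^i(\beta)-J^i(\alpha^i)=\E^{i,\beta}\int_t^T\big[L(X^i,\beta)+\beta\cdot Z^i-L(X^i,\alpha^i)-\alpha^i\cdot Z^i\big]\dd s .
\]
Choose $\beta=w(X^i,Z^i)$ on $\{|Z^i|\le n\}$ and $\beta=\alpha^i$ elsewhere. The left side is nonnegative for every $n$, so $\alpha^i=w(X^i,Z^i)$ almost everywhere. Thus $\delta^i=\alpha^i-\fa^i(\cdot,X)$ satisfies $\rho|\delta^i|\le|Z^i-p^i|$.

Let $Y^i=V^i-u^i(\cdot,X)$. By \eqref{eq:ito}, its integrand against $B^i$ is $Z^i-p^i$. Since $H(X^i,p^i)=L(X^i,\fa^i)+\fa^i\cdot p^i$, its drift satisfies
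\[
|h^i|\le g\pi_i+C|\delta^i|+\sum_l\Gamma_{il}|\delta^l| .
\]
For $\nu>0$ write $\|\xi\|_\nu^2=\E\int_t^Te^{\nu(s-t)}|\xi_s|^2\dd s$, and let $\Theta=\sup_i\|\delta^i\|_\nu/\pi_i<\infty$. It\^o's formula for $e^{\nu(s-t)}(Y^i_s)^2$, together with \eqref{eq:weights}, gives
\[
\E|Y^i_t|^2+\rho^2\|\delta^i\|_\nu^2\le e^{\nu T}g^2\pi_i^2+\nu^{-1}\|h^i\|_\nu^2\le\big(C_{T,\nu}\,g^2+C\nu^{-1}\Theta^2\big)\pi_i^2 .
\]
Choosing $\nu$ large gives $\Theta\le C_Tg$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $S$ and $R$, we use the weight
\begin{equation}\label{eq:pi}
\pi_j=\min\{1,4^{\dist(j,S)-R}\}.
\end{equation}
It equals $4^{-R}$ on $S$ and $1$ outside $B_R(S)$. Let $\Lambda,\Lambda'$ be finite sets containing $B_R(S)$.

\medskip\noindent\underline{Step 1: construction of a regular solution.}
Apply Lemma~\ref{lem:comp}, with $g=K+1$, to $u^\Lambda$ and to the equilibrium of the $\Lambda'$-game started from $(t,x)$. There $V^j_t=u^{\Lambda',j}(t,x)$, so
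\begin{equation}\label{eq:uloc}
\|u^{\Lambda,j}-u^{\Lambda',j}\|_\infty\le C_T\pi_j\qquad(j\in I).
\end{equation}
Let $i\in S$ and $W=u^{\Lambda,i}-u^{\Lambda',i}$. By \eqref{eq:nash}, \eqref{eq:lip} and $\|\Gamma\|_\row\le1$, we have $|\partial_tW+\cL W|\le C$. Duhamel's formula and \eqref{eq:P} give
\[
\|D_kW(t,\cdot)\|_\infty\le Cs^{-1/2}\|W(t+s,\cdot)\|_\infty+C\sqrt s,\qquad 0<s\le1\wedge(T-t).
\]
Take $s=4^{-R}\wedge(T-t)$ and recall that $W(T,\cdot)=0$. We obtain $\|D_kW\|_\infty\le C_T2^{-R}$ for all $k$.

Hence, as $\Lambda\uparrow I$, each $u^{\Lambda,i}$ and each of its gradients converges uniformly. Call the limit $u^i$. The expansion \eqref{eq:ito} passes to the limit by dominated convergence, since $\sum_l\Gamma_{il}<\infty$. So $u$ is a regular solution. Letting $\Lambda'\uparrow I$ and using \eqref{eq:w} gives the first estimate in (c). Item (a) follows from \eqref{eq:verif} and from Lemma~\ref{lem:comp} with $g=0$.

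\medskip\noindent\underline{Step 2: trajectories.}
Let $X$ be any solution of \eqref{eq:dyn} with the feedbacks $\fa$. The strong solution $X^\Lambda$ with the same noise and initial condition exists, because $\fa^\Lambda$ is bounded and locally Lipschitz in space for $t<T$. Put
\[
r_j=|X^j-X^{\Lambda,j}|,\qquad Y^j=u^j(\cdot,X)-u^{\Lambda,j}(\cdot,X^\Lambda),\qquad \zeta^j=D_ju^j(\cdot,X)-D_ju^{\Lambda,j}(\cdot,X^\Lambda).
\]
The controls are bounded, so $m(t)=\sup_j\pi_j^{-1}\|\sup_{s\le t}r_j(s)\|_{L^2}$ is finite. By \eqref{eq:uloc} and \eqref{eq:lip},
\[
|Y^j|\le\chi_j:=C_T\pi_j+\bar p\,r_j+\sum_k\Gamma_{jk}r_k .
\]
By \eqref{eq:weights}, $\|\chi_j(s)\|_{L^2}\le(C_T+Cm(s))\pi_j$. The drift of $Y^j$ is the difference of the two running costs, so it is bounded by $C(|\zeta^j|+\chi_j)$. Its integrand against $B^j$ is $\zeta^j$. For $t_0<t_1\le t_0+1$, It\^o's formula for $(Y^j)^2$ and Young's inequality therefore give
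\[
\E\int_{t_0}^{t_1}|\zeta^j_s|^2\dd s\le C\sup_{s\le t_1}\E\chi_j(s)^2 .
\]
By \eqref{eq:w} we also have $\dot r_j\le C(r_j+|\zeta^j|)$. It follows that
\[
m(t_1)\le m(t_0)+C\sqrt{t_1-t_0}\,\big(C_T+m(t_1)\big).
\]
Starting from $m(0)=0$ and iterating over short intervals, we get $m(T)\le C_T$. This is the second estimate in (c). It shows that every solution is the limit of the $X^\Lambda$, which proves pathwise uniqueness.

The same argument applies with $(u^{\Lambda'},X^{\Lambda'})$ in place of $(u,X)$, and shows that each $X^{\Lambda,i}$ is Cauchy as $\Lambda\uparrow I$. The limit is a strong solution, because $\fa^{\Lambda,i}\to\fa^i$ uniformly and $\fa^i$ is continuous. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lwc}]
Let $\Phi$ be bounded and Lipschitz on $C([0,T];\R^d)$. By Theorem~\ref{thm:main}(c), replacing $\Phi(X^i)$ by $\xi_i=\Phi(X^{B_R(i),i})$ produces an error $O(4^{-R})$ in $L^1$, on every graph. Given the graph, $\xi_i$ is a function of the noises and initial states in $B_{R+1}(i)$, and its law depends only on the isomorphism class of this rooted ball. So the conditional mean of $|I_n|^{-1}\sum_i\xi_i$ converges in probability to $\E\xi_o$.

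The conditional variance is at most $\|\Phi\|_\infty^2|I_n|^{-2}\sum_i|B_{2R+2}(i)|$. This tends to zero in probability, because the size of the ball around a uniformly chosen vertex is tight. Now let $R\to\infty$.
\end{proof}

\subsection{Long time behaviour}\label{sec:long}

\begin{proof}[Proof of Theorem~\ref{thm:tp}]
Any two truncations can be regarded as games with the same finite set of players, so the results of Section~\ref{sec:finite} apply to them. The resulting estimates pass to the limit by Theorem~\ref{thm:main}(c).

\medskip\noindent\underline{Proof of (a).}
Apply Proposition~\ref{prop:stab} to $u^\Lambda$ and $u^{\Lambda'}$, with $\vartheta=0$, $g=K+1$ and the weight \eqref{eq:pi}. It gives $\|\fa^{\Lambda,j}-\fa^{\Lambda',j}\|_\infty\le C\pi_j$ for all $j$. Proposition~\ref{prop:flow} with $m=0$ then bounds the difference of the marginals. Let $\Lambda'\uparrow I$.

\medskip\noindent\underline{Proof of (b).}
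We now indicate the horizon by a superscript. Regular solutions are unique by Lemma~\ref{lem:comp}, so $\fa^{T}(t,\cdot)$ depends only on $T-t$. For $T'>T$, apply Proposition~\ref{prop:stab} on $[0,T]$ to the solutions with horizons $T$ and $T'$, taking $\pi\equiv1$, $\vartheta=\omega$ and $g=2\bar p$. We get
\[
\|\fa^{T,i}(t,\cdot)-\fa^{T',i}(t,\cdot)\|_\infty\le Ce^{-\omega(T-t)} .
\]
Thus $\fa^i_\infty=\lim_{T\to\infty}\fa^{T,i}(0,\cdot)$ exists and satisfies the first estimate.

By A\ref{A1} and the bound on the controls, It\^o's formula for $(1+|X^i|^2)^{1/2}$ gives $\sup_{i,t}\E|X^i_t|\le C(1+m_0)$. Consider two equilibria with horizons $T,T'$ and initial moments at most $m_0$, observed at times $t,t'$. Let $s=t\wedge t'$ and $s'=(T-t)\wedge(T'-t')$. Restart the two equilibria at times $t-s$ and $t'-s$. During the following $s$ units of time their feedbacks differ by at most $Ce^{-\omega s'}$. Proposition~\ref{prop:flow} with $\pi\equiv1$ gives
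\[
|\E\varphi(X^T_t)-\E\varphi(X^{T'}_{t'})|\le C[\varphi]\big((1+m_0)e^{-\omega s}+e^{-\omega s'}\big).
\]
The laws are tight by the moment bound. They therefore converge, as $t'\to\infty$ and $T'-t'\to\infty$, to a measure $\mu_\infty$ that does not depend on the initial law. The second estimate follows.

\medskip\noindent\underline{Proof of (c).}
Let the opponents of $i$ use $\fa_\infty$, let $i$ use $\beta$, and apply \eqref{eq:ito} to $u^{T,i}$. By (b) and \eqref{eq:lip}, the sum over $l\ne i$ is at most $Ce^{-\omega(T-s)}$ in absolute value. Since $G^i$ is bounded, the expected running cost of $i$ on $[0,T]$ differs from the right side of \eqref{eq:verif} by at most $C$. The integrand there is nonnegative for every $\beta$. It is at most $Ce^{-\omega(T-s)}$ for $\beta=\fa^i_\infty(X)$.
\end{proof}

\appendix
\section{Failure of locality for strong interactions}

\begin{prop}\label{prop:counter}
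Let $d=1$, $T=1$ and $X_0=0$. For every $n\ge1$ there are two games on the rooted ternary tree of depth $n$, whose costs differ only at the leaves, with the following properties. They satisfy A\ref{A1}--A\ref{A3}, with $K,\kappa,\rho$ and bounds on $\|M\|_\row,\|M\|_\col$ independent of $n$. They have equilibria in which the root $o$ satisfies $\PP(X^o_1>1)\ge11/12$ and $\PP(X^o_1<-1)\ge11/12$, respectively.
\end{prop}

\begin{proof}
Take $b(x)=-x$, $L(x,a)=a^2/2$, $F^i=0$ and $A=[-a_0,a_0]$. Choose $a_0$ so large that the constant control $a_0$ gives $\PP(X_1<2)\le1/48$. Let $\Pi_J$ be the projection on an interval $J$, and set
\[
\chi(x,y)=\Pi_{[0,1]}\big(2-\Pi_{[-2,2]}(x)\,\Pi_{[-1,1]}(y)\big).
\]
This function is Lipschitz. For $y\ge1$, it vanishes when $x\ge2$ and equals $1$ when $x\le1$. Let $G^i(x)=24a_0^2\,\chi(x^i,y^i)$, where $y^i$ is the median of the states of the three children of $i$. At the leaves put $y^i=1$ in the first game and $y^i=-1$ in the second. By symmetry it suffices to treat the first game.

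We construct an equilibrium from the leaves upwards. Start from the measure under which the states are independent and uncontrolled, with Brownian motions $\bar B^l$. Let $\mathcal D_i$ be the set of strict descendants of $i$. Given their controls, the backward equation
\[
-\dd Y^i=\Big[H(X^i,Z^{ii})+\sum_{l\in\mathcal D_i}\alpha^lZ^{il}\Big]\dd t-\sum_{l\in\mathcal D_i\cup\{i\}}Z^{il}\dd\bar B^l,\qquad Y^i_1=G^i(X_1),
\]
has a Lipschitz driver and a bounded terminal value. By \cite{PP} it has a square integrable solution adapted to the states in the subtree of $i$. Put $\alpha^i=w(X^i,Z^{ii})$, and finally introduce the drifts $\alpha$ by Girsanov's theorem. The computation \eqref{eq:verif}, with $Z^{ii}$ in place of $p^i$, shows that we have an equilibrium. In it, the subtrees of distinct children of $i$ are independent, and their laws are unaffected by deviations of $i$.

Let $q_i=\PP(X^i_1\le1)$, and suppose that $q_l\le1/12$ for the children $l$ of $i$. Then at time $1$ we have $\PP(y^i<1)\le3/12^2=1/48$. This bound is trivial at a leaf. Comparison with the constant control $a_0$ gives
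\[
24a_0^2\Big(q_i-\frac1{48}\Big)\le J^i(\alpha^i)\le J^i(a_0)\le\frac{a_0^2}2+24a_0^2\Big(\frac1{48}+\frac1{48}\Big).
\]
Hence $q_i\le1/12$. By induction, this holds at the root.
\end{proof}

\end{document}
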